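# Exponential shot-noise reduction for gapped lattice Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shots spent on energy estimation are a major cost in the quantum simulation of lattice models. Eckstein *et al.* lowered this cost by measuring patches of linear size $L$ in their eigenbases, with a gain over Pauli grouping that is linear in $L$. We prove that, for gapped ground states, measurements of the same type achieve a gain that is exponential in $L$. The patch Hamiltonians carry boundary terms that cancel exactly in the sum, so the estimator is unbiased for every state. The construction works in any dimension and needs neither translation invariance nor knowledge of the ground state. In two and more dimensions we prove a matching lower bound: for gap $\Delta$ and coupling $J$, the optimal worst-case variance per site is $\exp[-\Theta(L\ln(1+\Delta/J))]$. For arbitrary eigenstates, the linear law cannot be beaten by more than a logarithm. Under local depolarizing noise of strength $p$, patches of size $\mathrm{polylog}(1/p)$ come arbitrarily close to a measurement in the eigenbasis of the full Hamiltonian.

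## I. Introduction

A quantum computer returns an energy as an average over repeated measurements, and each repetition needs a freshly prepared state. An energy eigenstate has no energy fluctuations of its own. Its shot noise arises only because the Hamiltonian is split into parts that are measured separately.

Many methods address this splitting. Pauli grouping [2,3] collects commuting terms, and classical shadows [4] randomize the measurement basis. Variances can also be lowered by adding terms that cancel between groups [5], or by diagonalizing blocks of several qubits [6].

For lattice models, Eckstein *et al.* [1] introduced geometric partitioning, in which each part is a sum of Hamiltonians on disjoint patches. Their Theorem 1 concerns non-degenerate eigenstates of translation-invariant nearest-neighbor models in two dimensions. It states a gain over Pauli grouping of at least $4L$ for strips of width $L$, and $2L$ for $L\times L$ patches, times a state-dependent correlation factor. Their Lemma 2 shows that the gain of their strips is indeed only linear deep in both phases of the transverse field Ising model.

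Here we determine how much patch measurements can gain. In Ref. [1], the noise comes from the energy fluctuations of the bonds that are cut. In a gapped ground state these fluctuations are fast, so a short time average removes them. That average spreads only over a short distance, and it therefore fits inside a patch.

Time averaging of local terms is a known tool. Hastings [7] used it to approximate a gapped Hamiltonian by finite-range terms that have the ground state as an eigenvector up to exponentially small errors. Kitaev [8] gave an exact version with terms of unbounded range. Chen and King [9] read out observables from a single ground state by phase estimation of such filtered operators, see also Ref. [10]. These results do not by themselves give a geometric partitioning. The exact terms do not fit into patches, and the truncated terms do not sum to $H$, which at fixed patch size can leave an extensive bias. We truncate energy currents instead, which preserves the sum exactly.

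We obtain three main results. Theorem 1 gives a geometric partitioning whose cost is linear in the system size and exponentially small in $L$. Theorem 2 gives lower bounds for all geometric partitionings. They show that the exponent is optimal up to a constant factor, and that no comparable result holds without a gap. Theorem 3 extends the improvement to states with local noise. We also show in Appendix D that the linear bound of Ref. [1] needs an additional hypothesis.

Section II describes the construction. Section III treats exact eigenstates, Sec. IV treats noisy states, and Sec. V discusses the results. Full proofs are in the appendices.

## II. Concept

We consider $n=N^D$ sites on a periodic $D$-dimensional lattice, each of finite dimension at least two. Distances $|x-y|$ are taken in the maximum norm. The Hamiltonian is
$$
H=\sum_x h_x,\qquad h_x=o_x+w_x,\qquad \|w_x\|\le J,\qquad \|o_x\|+J\le K. \tag{1}
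$$
Here $o_x$ acts on site $x$, and $w_x$ acts on the cube $Q_x=x+\{0,1\}^D$. This covers the models in Theorem 1 of Ref. [1], open boundaries, and, after blocking sites, all finite-range interactions. We take $N$ to be a multiple of the patch size $L$. The letters $C$ and $c$ denote positive constants that depend only on $D$ and may change from line to line.

Write $\sigma_\rho(A)=\sqrt{\mathrm{Var}_\rho(A)}$, which obeys the triangle inequality. Suppose the parts of a partitioning $\mathcal B=\{H_b\}$, with $H=\sum_bH_b$, are measured separately. Then $M$ optimally allocated shots give the squared standard error $\mathcal V_\rho(\mathcal B)/M$ [3], with the cost
$$
\mathcal V_\rho(\mathcal B)=\Big[\sum_b\sigma_\rho(H_b)\Big]^2. \tag{2}
$$

**Definition 1 (Geometric partitioning and relative sampling complexity, after Ref. [1]).** A partitioning is *geometric with patch size $L$* if each $H_b$ is a sum of Hermitian operators on disjoint boxes with at most $L$ sites per side. The relative sampling complexity of two partitionings is $\mathcal G_\rho(\mathcal B_1,\mathcal B_2)=\mathcal V_\rho(\mathcal B_1)/\mathcal V_\rho(\mathcal B_2)$.

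Each such part is measured by applying one unitary per patch and reading out in the computational basis.

Our construction has two inputs: an integer radius $r\ge1$, and an energy $\Delta>0$ that will serve as a lower bound on the gap. We set
$$
v=2\cdot3^DJ,\qquad q=1+\frac{\Delta}{ev},\qquad T=\frac{r\ln q}{2\Delta}. \tag{3}
$$
We average over time with the continuous Dolph–Chebyshev window [11]. This is the probability measure $g$ on $[-T,T]$ with
$$
\hat g(\omega)=\int g(dt)\,e^{i\omega t}=\frac{\cosh\big(T\sqrt{\Delta^2-\omega^2}\big)}{\cosh(\Delta T)}. \tag{4}
$$

For $|x-y|=1$, let $H^{(s)}_{xy}$ contain all on-site terms and those $w_z$ for which $z$ is within distance $s$ of $x$ or of $y$. We define the truncated, time-integrated energy current and the dressed terms by
$$
j^{(s)}_{xy}=\int g(dt)\int_0^t du\;e^{iuH^{(s)}_{xy}}\,i[h_y,h_x]\,e^{-iuH^{(s)}_{xy}},
\qquad
h^{(s)}_x=h_x+\sum_{y:|x-y|=1}j^{(s)}_{xy}. \tag{5}
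$$
The term $h_x^{(s)}$ is Hermitian and supported in $x+[-s-1,s+2]^D$. The truncation is symmetric in $x$ and $y$, so $j^{(s)}_{xy}=-j^{(s)}_{yx}$. Hence
$$
\sum_xh^{(s)}_x=H \tag{6}
$$
holds exactly for every $s$. The currents play the role of the canceling terms in Ref. [5] and of the zero-variance corrections in Monte Carlo methods [12].

**Definition 2 (Dressed partitioning).** Let $L\ge(D+1)(2r+3)$. For $b=0,\dots,D$, tile the lattice with cubes of side $L$, shifted by $b(2r+3)$ in every direction. Call $b$ *admissible* for $x$ if $x+[-r-1,r+2]^D$ crosses no face of tiling $b$. If $x$ has $k$ admissible values, set $f_b(x)=1/k$ for these values and $f_b(x)=0$ otherwise. The partitioning $\mathcal B_{L,r}$ consists of
$$
H_b=\sum_xf_b(x)\,h^{(r)}_x. \tag{7}
$$

In each direction, tiling $b$ excludes $2r+3$ consecutive coordinate values modulo $L$. These sets are disjoint for different $b$. Each of the $D$ coordinates of $x$ therefore rules out at most one of the $D+1$ tilings, so $k\ge1$. By Eq. (6), $\mathcal B_{L,r}$ is a geometric partitioning of $H$. Its estimator is unbiased for all states, even if $\Delta$ was chosen incorrectly.

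Let $\Gamma$ be the set of sites for which some $b$ is not admissible. Then
$$
H_b=\frac{H}{D+1}+R_b,\qquad R_b=\sum_{x\in\Gamma}\Big(f_b(x)-\frac1{D+1}\Big)h_x^{(r)},\qquad |\Gamma|\le C\,\frac{nr}{L}. \tag{8}
$$
As in Ref. [1], each part is a fixed fraction of $H$ plus a correction near the cuts. For fixed $L$, both the classical preprocessing and the number of readout gates are $O(n)$.

## III. Sampling improvements for exact eigenstates

To keep the patch size independent of $n$, we need a variance bound that is linear in the number of terms. The $f$-sum rule [13] provides it.

**Lemma 1 (Variance of a sum of local terms).** Let $\psi$ be the unique ground state of $H$, with gap at least $\Delta$. Let $X=\sum_{x\in\Gamma}X_x$, where each $X_x$ is Hermitian, has norm at most $a$, and is supported within distance $\varrho\ge1$ of $x$. Then
$$
\mathrm{Var}_\psi(X)\le\frac{\langle[X,[H,X]]\rangle_\psi}{2\Delta}\le C\,\frac K\Delta\,|\Gamma|\,\varrho^{2D}a^2. \tag{9}
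$$

*Proof.* The double commutator has expectation $2\langle X(H-E_0)X\rangle_\psi$, and $H-E_0\ge\Delta(1-|\psi\rangle\langle\psi|)$. This gives the first inequality. The operator $[H,X_x]$ has norm at most $2Ka(2\varrho+3)^D$ and is supported within distance $\varrho+1$ of $x$. It therefore overlaps at most $(4\varrho+3)^D$ of the $X_z$. Summing over $x\in\Gamma$ gives the second inequality. ∎

**Theorem 1 (Exponential sampling improvement).** Let $H$ be as in Eq. (1), and let $L\ge(D+1)(2r+3)$.

(a) If $\psi$ is the unique ground state and the gap is at least $\Delta$, then
$$
\mathcal V_\psi(\mathcal B_{L,r})\le C\,\frac{K^3}{\Delta}\,\frac nL\;r^{2D+3}\,q^{-r}. \tag{10}
$$

(b) Let $\psi$ be any eigenstate, with energy $E$ and with no assumption on the spectrum. Let $\Pi$ project onto energies in $(E-\Delta,E+\Delta)$, and let $H_b^0=\sum_xf_b(x)h_x$ be the undressed parts. Then
$$
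\sqrt{\mathcal V_\psi(\mathcal B_{L,r})}\le\sum_b\big\|\Pi\,(H_b^0-\langle H_b^0\rangle_\psi)\,\psi\big\|+CnKr\,q^{-r/2}. \tag{11}
$$

*Proof (sketch).* Without truncation, the dressed term is the time average of $h_x$. This average damps every transition of frequency at least $\Delta$ by a factor $2q^{-r/2}$. A Lieb–Robinson bound shows that truncating the currents causes an error of the same exponential order. Lemma 1 adds up these local errors. The full proof is in Appendix A. ∎

The largest allowed radius is $r=\lfloor L/(2D+2)-3/2\rfloor$. In two dimensions, three parts with $L\times L$ patches therefore achieve
$$
\mathcal G_\psi(\mathcal B_{\rm Pauli},\mathcal B_{L,r})\;\ge\;c\,\frac{\mathcal V_\psi(\mathcal B_{\rm Pauli})}{n}\,\frac{\Delta}{K^3L^6}\Big(1+\frac{\Delta}{49J}\Big)^{\lfloor(L-9)/6\rfloor}. \tag{12}
$$
Whenever the Pauli cost is extensive, a gain $\mathcal G$ needs patches of $O(\ln^2\mathcal G)$ sites. Under the linear law it needs of order $\mathcal G^2$ sites.

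Part (b) covers degenerate, gapless and excited states. Once $r\ln q$ exceeds a constant multiple of $\ln n$, essentially only transitions inside the energy window contribute to the shot noise.

The proof also covers three variations without change:

- If only one direction is cut, two parts with strips of width $L\ge2(2r+3)$ suffice.
- If a symmetry commutes with every $o_x$ and $w_x$, part (a) needs uniqueness and a gap only within the symmetry sector of $\psi$, since no operator in the proof leaves that sector.
- Fermionic models with even terms are included, since even operators on disjoint sets commute.

### A. Two-dimensional transverse field Ising model

Consider $H=-J_0\sum_{\langle i,j\rangle}Z_iZ_j-h\sum_iX_i$ at fixed $n$, with $J_0/h\to0$. The gap tends to $2h$, and $\mathcal V_\psi(\mathcal B_{\rm Pauli})=8nJ_0^2\,(1+o(1))$. For the strips of Ref. [1], the gain saturates at $4L$ by their Lemma 2. In our construction $q$ is of order $h/J_0$, so Eq. (10) gives
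$$
\mathcal G_\psi(\mathcal B_{\rm Pauli},\mathcal B_{L,r})=\Omega\big((h/J_0)^{r-2}\big)
$$
at fixed $L$ and $r$. This diverges for every $r\ge3$.

### B. Smooth weights

Dressing needs fairly large patches and introduces many-body terms. A quadratic improvement is available from rescaling the existing couplings alone. We use the profile known from the sine-square deformation [14].

**Proposition 1 (Quadratic improvement without dressing).** Let $L$ be even. For $b\in\{0,1\}^D$, let $H_b=\sum_xF_b(x)h_x$ with
$$
F_b(x)=\prod_{\nu=1}^D\sin^2\Big(\frac{\pi x_\nu}{L}+\frac{\pi b_\nu}2\Big).
$$
This is a geometric partitioning with patch size $L$. For a unique ground state with gap at least $\Delta$, its cost is at most $CnK^3/(\Delta L^2)$.

*Proof.* The weights sum to one. They vanish whenever some $x_\nu\equiv b_\nu L/2 \pmod L$, which disconnects the patches.

Set $\mathcal M_{xy}=\langle[h_x,[H,h_y]]\rangle_\psi=2\,\mathrm{Re}\langle h_x(H-E_0)h_y\rangle_\psi$. This matrix is symmetric and has vanishing row sums. Its entries are at most $CK^3$ in modulus, and they vanish for $|x-y|>2$. The first inequality of Lemma 1 gives
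$$
2\Delta\,\mathrm{Var}_\psi(H_b)\le\sum_{x,y}F_b(x)F_b(y)\mathcal M_{xy}=-\frac12\sum_{x,y}\big(F_b(x)-F_b(y)\big)^2\mathcal M_{xy}.
$$
The claim follows from $|F_b(x)-F_b(y)|\le\pi D|x-y|/L$. ∎

### C. Limits of geometric partitioning

The following bounds allow any number of parts, any positions of the patches, and patch operators of any norm. The partitioning may be tailored to the state.

**Theorem 2 (Sampling cost lower bounds).** Let $D\ge2$, $L\ge2$, $N\ge4L$, and $J,\Delta>0$. In each case below, there is a nearest-neighbor qubit Hamiltonian of the form (1), with $K\le 2J+\Delta$, and a state $\psi$ such that every geometric partitioning $\mathcal B$ with patch size $L$ obeys
$$
\frac{\mathcal V_\psi(\mathcal B)}{nJ^2}\ge c\times
\begin{cases}
L^{-4}\,(1+2\Delta/J)^{-16L}&\text{(a)}\\[2pt]
(L^3\ln L)^{-1}&\text{(b)}\\[2pt]
(L\ln L)^{-1}&\text{(c)}
\end{cases} \tag{13}
$$
In (a), $\psi$ is the unique ground state and the gap is at least $\Delta$. In (b), it is the unique ground state, with no condition on the gap. In (c), it is an eigenstate.

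*Proof (sketch).* We use rings that are too large for a patch to enclose, each threaded by a magnetic flux. Inside a patch, a change of flux is a gauge transformation. The uncertainty relation then bounds the response of each $H_b$ to the flux in terms of $\sigma_\psi(H_b)$. These responses must add up to the response of $H$, which is the persistent current. In an insulating ring this current is exponentially small [15], and we compute it exactly for our example. The full proof is in Appendix B. ∎

Case (b) shows that superpolynomial gains need a spectral assumption. Case (c) shows that a bound valid for all eigenstates can improve on the $1/L$ scaling by at most a logarithm. Case (a) fixes the exponent in Theorem 1 up to a constant factor.

**Corollary 1 (Optimal decay rate).** Fix $D\ge2$, $J$, $\Delta$, and $K\ge2J+\Delta$. Let $\mathcal V^*(L)$ be the cost per site of the best geometric partitioning with patch size $L$. Take the worst case over all lattice sizes and all Hamiltonians (1) with a unique ground state and gap at least $\Delta$. Then
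$$
\frac{\ln\big(1+\Delta/(ev)\big)}{2D+2}\le\liminf_{L\to\infty}\frac{-\ln\mathcal V^*(L)}L\le\limsup_{L\to\infty}\frac{-\ln\mathcal V^*(L)}L\le16\ln\Big(1+\frac{2\Delta}J\Big).
$$
Both ends are $\Theta(\ln(1+\Delta/J))$, with constants that depend only on $D$.

*Proof.* Combine Theorem 1(a) at the largest allowed $r$ with Theorem 2(a). The last claim follows from $\ln(1+\alpha x)\ge\alpha\ln(1+x)$ for $0\le\alpha\le1$. ∎

## IV. Sampling improvements under local depolarization noise

Prepared states contain errors. Reference [1] models them by global depolarization. We instead let each site be replaced independently, with probability $p$, by the maximally mixed state. This produces a finite density of errors. Let $\rho_p$ be the result of applying this channel to the ground state.

The benchmark is the eigenbasis measurement $\mathcal B_H=\{H\}$. By the triangle inequality, no partitioning has a lower cost. We take the readout circuits of both strategies to be ideal.

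**Theorem 3 (Sampling complexity under local depolarization noise).** Assume the setting of Theorem 1(a). Let $C'$ denote constants that depend only on $D$, $K/\Delta$ and $J/\Delta$. Then
$$
\sqrt{\mathcal V_{\rho_p}(\mathcal B_{L,r})}\le\sigma_{\rho_p}(H)+C'K\sqrt{\frac{n\,r^{2D+3}}L}\,\Big(q^{-r/2}+\sqrt p+p\,r^D\Big). \tag{14}
$$
If moreover $0<p\le\min\{1/2,\ \Delta/(4^{D+2}J)\}$ and $r=\lceil\ln(1/p)/\ln q\rceil$, then
$$
1\le\mathcal G_{\rho_p}(\mathcal B_{L,r},\mathcal B_H)\le\Big(1+C'\sqrt{r^{2D+3}/L}\Big)^2. \tag{15}
$$

*Proof (sketch).* By Eq. (8), only the corrections $R_b$ add to the cost of the eigenbasis measurement. The noise changes each of their terms by a local operator of order $p$, which Lemma 1 controls. Conversely, the gap forces $\mathrm{Var}_{\rho_p}(H)\ge np\Delta^2/32$. The full proof is in Appendix C. ∎

Patches of side $O(\eta^{-2}\ln^{2D+3}(1/p))$ thus come within a factor $1+\eta$ of the eigenbasis measurement, for $0<\eta\le1$ and uniformly in $n$. For comparison, a noiseless cost of order $n/L$ reaches the noise level $np$ only when $L$ is of order $1/p$.

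## V. Discussion

For gapped ground states, the linear gain of geometric partitioning comes from the choice of patch Hamiltonians. Dressing them with energy currents makes the gain exponential, with a rate that is optimal up to a constant factor for $D\ge2$. For fixed model parameters, patches of side $O(\ln(n/\varepsilon^2))$ determine the total energy to standard error $\varepsilon$ with one shot for each of the $D+1$ parts.

These results concern shot counts and are asymptotic. We have not optimized the constants, and in two dimensions Definition 2 requires $L\ge15$. Compiling a general patch unitary takes a number of gates exponential in the patch volume. For small patches, Proposition 1 is the natural starting point.

The Hamiltonians in Theorem 2 depend on $L$ and are not translation invariant. Their rings give no obstruction in one dimension or for strips. The optimal rate in these settings remains open, as does the optimal power of $L$ for gapless ground states.

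## Appendix A: Exponential sampling improvement (Proof of Theorem 1)

Put $\mu=\frac12\ln q$, so that $\Delta T=\mu r$. Since $\mu e^\mu\le e^{2\mu}-1=\Delta/(ev)$, we have
$$
e^{1+\mu}\,vT\le r. \tag{A1}
$$
The time $T$ stays fixed below, while the truncation radius $s\ge r$ varies.

### 1. The time average

For Pauli matrices $X$ and $Z$,
$$
\tfrac12\mathrm{Tr}\,e^{T(i\omega Z+\Delta X)}=\cosh\big(T\sqrt{\Delta^2-\omega^2}\big).
$$
Expand the left side in a Dyson series in $\Delta X$. Odd orders vanish. Each even order is a positive mixture of functions $\cos(\omega t)$ with $|t|\le T$. Together with $\hat g(0)=1$, this shows that Eq. (4) defines a probability measure on $[-T,T]$. In particular, $|\hat g|\le1$.

For $|\omega|\ge\Delta$, the numerator of Eq. (4) is a cosine, so $|\hat g(\omega)|\le2e^{-\mu r}$.

Let $\mathcal F(A)=\int g(dt)\,e^{iHt}Ae^{-iHt}$. For an eigenstate $\psi$ of energy $E$, we have $\mathcal F(A)\psi=\hat g(H-E)A\psi$. Hence
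$$
\sigma_\psi(\mathcal F(A))\le\|\Pi(A-\langle A\rangle_\psi)\psi\|+2e^{-\mu r}\sigma_\psi(A). \tag{A2}
$$

For $s\ge N$ we have $H^{(s)}_{xy}=H$. The sum over $y$ in Eq. (5) then integrates the time derivative of $h_x$, which gives
$$
h_x^{(s)}=\mathcal F(h_x)\qquad(s\ge N). \tag{A3}
$$

### 2. Truncation of the currents

We show that
$$
\|h_x^{(r)}\|\le3Kr,\qquad \|h_x^{(s)}-h_x^{(s-1)}\|\le4Kr\,e^{-\mu r}e^{-(s-r)}\quad(s>r). \tag{A4}
$$

For $x\ne y$ the on-site terms commute, so $A_{xy}=i[h_y,h_x]$ has norm at most $4JK$. By Eq. (A1),
$$
T\|A_{xy}\|\le2\cdot3^{-D}Kr. \tag{A5}
$$
Each $x$ has fewer than $3^D$ neighbors, and the first bound in Eq. (A4) follows.

For the second bound we use the Lieb–Robinson argument [16], in the form that does not depend on the on-site terms [17]. Let $\tau^{(s)}_u$ be the Heisenberg evolution under $H^{(s)}_{xy}$, and write $\tau=\tau^{(s-1)}$. It suffices to consider positive times. Fix $z$, and let $\gamma_z(S,u)$ be the supremum of $\|[\tau_u(A),w_z]\|$ over operators $A$ of norm one supported on a set $S$.

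Let $A_u$ be $A$ evolved backwards for time $u$ under the on-site terms. This map is a norm-preserving bijection on the operators supported on $S$. Let $w_S$ be the sum of the interactions in $H^{(s-1)}_{xy}$ that touch $S$. By the Jacobi identity, $B(u)=[\tau_u(A_u),w_z]$ satisfies
$$
B'=i[\tau_u(w_S),B]-i\big[\tau_u(A_u),[\tau_u(w_S),w_z]\big].
$$
The first term preserves the norm, so
$$
\gamma_z(S,u)\le2J\,\mathbf 1[S\cap Q_z\ne\emptyset]+2J\sum_{z':\,Q_{z'}\cap S\ne\emptyset}\int_0^u\gamma_z(Q_{z'},u')\,du'.
$$
Iterating this inequality gives
$$
\int_0^t\gamma_z(Q_x\cup Q_y,u)\,du\le\sum_{k\ge1}\frac{(2Jt)^k}{k!}\,\mathcal P_k(z).
$$
Here $\mathcal P_k(z)$ counts the sequences $z_1,\dots,z_k=z$ in which $Q_{z_1}$ meets $Q_x\cup Q_y$ and consecutive cubes overlap. In total there are at most $2\cdot3^{Dk}$ sequences of length $k$. Those that end at distance $s$ from $\{x,y\}$ have $k\ge s$.

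The difference $H^{(s)}_{xy}-H^{(s-1)}_{xy}$ consists of the $w_z$ at distance exactly $s$ from $\{x,y\}$. For $|t|\le T$, Duhamel's formula therefore yields
$$
\|\tau^{(s)}_t(A_{xy})-\tau^{(s-1)}_t(A_{xy})\|\le2\|A_{xy}\|\sum_{k\ge s}\frac{(vT)^k}{k!}.
$$
By Eq. (A1),
$$
\sum_{k\ge s}\frac{(vT)^k}{k!}\le e^{-(1+\mu)s}\exp\big(e^{1+\mu}vT\big)\le e^{-\mu r}e^{-(s-r)}.
$$
Inserting this into Eq. (5) and using Eq. (A5) proves Eq. (A4).

### 3. The variance

Let $R_b^{(s)}$ and $R_b^0$ be defined as $R_b$ in Eq. (8), with $h_x^{(r)}$ replaced by $h_x^{(s)}$ and by $h_x$, respectively. By Eq. (A3),
$$
R_b=\mathcal F(R_b^0)-\sum_{s>r}\big(R_b^{(s)}-R_b^{(s-1)}\big), \tag{A6}
$$
where only finitely many terms are nonzero. For every eigenstate, $\sigma_\psi(H_b)=\sigma_\psi(R_b)$.

*Part (a).* Here $\Pi=|\psi\rangle\langle\psi|$, so the first term in Eq. (A2) vanishes. Apply Lemma 1 to $R_b^0$ with $\varrho=1$ and $a=K$. Apply it to each difference in Eq. (A6) with $\varrho=s+2$ and with $a$ from Eq. (A4). The triangle inequality gives
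$$
\sigma_\psi(R_b)\le CK\sqrt{\frac{K|\Gamma|}\Delta}\;e^{-\mu r}\Big[1+r\sum_{s>r}(s+2)^De^{-(s-r)}\Big]
\le CK\sqrt{\frac{K|\Gamma|}\Delta}\;r^{D+1}q^{-r/2}. \tag{A7}
$$
Summing over the $D+1$ parts, squaring, and using $|\Gamma|\le Cnr/L$ gives Eq. (10).

*Part (b).* By Eq. (A4), the sum in Eq. (A6) has operator norm at most $CnKr\,e^{-\mu r}$. Furthermore, $\sigma_\psi(R_b^0)\le nK$, and
$$
(R_b^0-\langle R_b^0\rangle_\psi)\psi=(H_b^0-\langle H_b^0\rangle_\psi)\psi .
$$
Equation (A2) now gives Eq. (11). ∎

## Appendix B: Sampling cost lower bounds (Proof of Theorem 2)

### 1. The model

In every plane spanned by the first two lattice directions, place $\lfloor N/2L\rfloor^2$ disjoint tiles of $2L\times2L$ sites. In each tile, take the concentric square rings whose sides have $2L-1,2L-3,\dots$ bonds, keeping those with at least $L$ bonds per side. This gives $N_R\ge cn/L$ disjoint rings. Each has a length $\ell$ divisible by four, with $4L\le\ell\le8L$.

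A box with at most $L$ sites per side cannot meet two opposite sides of a ring. If it meets two adjacent sides, it contains their common corner. Its intersection with a ring is therefore empty or a single arc with at most $2L-2<\ell/2$ bonds. We call such an arc *short*.

Let $S^\pm_j$ be the qubit raising and lowering operators, and let $\hat n_j=S_j^+S_j^-$. Each ring carries the Hamiltonian
$$
H_{\rm ring}=\frac J2\sum_{j=1}^\ell\big(e^{i\theta}S^+_{j+1}S^-_j+\text{h.c.}\big)+m\sum_{j=1}^\ell(-1)^j\hat n_j,\qquad\theta=\frac\pi{2\ell}.
$$
We take $m=\Delta$ in case (a), and $m=0$ in cases (b) and (c). Every remaining site carries the term $(J+\Delta)\hat n_x$. Each $w_x$ contains at most two bonds, so $\|w_x\|\le J$.

In the sector with $M$ particles, the Jordan–Wigner transformation maps a ring to free fermions with flux $\Phi=\ell\theta+\pi(M-1)\equiv\pm\pi/2 \pmod{2\pi}$. The hopping energies are $J\cos k$, with $k=(2\pi a+\Phi)/\ell$ and $a=1,\dots,\ell$. The staggered field couples $k$ to $k+\pi$, and each such pair has the energies
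$$
\pm\sqrt{m^2+J^2\cos^2k}.
$$
These energies are nonzero, and they are the same for both signs of $\Phi$. Hence the ground state is unique, has $M=\ell/2$, and has gap at least $m$.

In all three cases, $\psi$ will be a product of one Slater determinant per ring, with the remaining sites empty.

### 2. A bound for every partitioning

Define the current of a ring as $I=\langle\partial_\theta H_{\rm ring}\rangle_\psi$. Orient each ring so that $I\ge0$, where reversing the orientation replaces $\theta$ by $-\theta$.

Expand operators in the product basis built from $\{1,\hat n,S^+,S^-\}$. For a basis string $A$, let $\chi_x=\pm1$ if it has $S^\pm$ at site $x$, and $\chi_x=0$ otherwise. We define a linear functional $\varphi$ on the span of all strings whose support fits into a box with at most $L$ sites per side.

- If $\sum_x\chi_x\ne0$ on some ring, set $\varphi(A)=0$. In this case $\langle A\rangle_\psi=0$ as well, because each ring has a definite particle number.
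- Otherwise, set $\varphi(A)=i\langle A\rangle_\psi\sum_x\chi_xy_x$, with the sum over ring sites. Here $y$ increases by one per step along a short arc that contains the support of $A$ on the ring in question.

On the support of $A$, the coordinate $y$ is fixed up to one constant per ring. These constants drop out of the sum, so $\varphi$ is well defined. It makes no reference to a partitioning. Evaluating it on the hopping terms gives
$$
\varphi(H)=\sum_{\rm rings}I.
$$

Now let $\{H_b\}$ be any geometric partitioning. The patches of part $b$ meet each ring in disjoint short arcs. Number the ring sites $y^{(b)}=1,\dots,\ell$, starting at the beginning of one such arc, or anywhere if there is none. Then $y^{(b)}$ increases by one per step along every arc.

Put $Y_b=\sum_xy^{(b)}_x\hat n_x$, with the sum over all ring sites. Since $[Y_b,A]=\big(\sum_x\chi_xy_x^{(b)}\big)A$, we have $\varphi(A)=i\langle[Y_b,A]\rangle_\psi$ for every string inside a patch of part $b$. By linearity, the same holds for $H_b$. The uncertainty relation [18] gives
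$$
\sum_{\rm rings}I=\sum_bi\langle[Y_b,H_b]\rangle_\psi\le2\sum_b\sigma_\psi(Y_b)\,\sigma_\psi(H_b).
$$

Suppose that every ring has $I\ge I_0$ and contributes at most $\Sigma$ to the variance of each $Y_b$. The rings are uncorrelated, so $\sigma_\psi(Y_b)^2\le N_R\Sigma$. We conclude that
$$
\mathcal V_\psi(\mathcal B)\ge\frac{N_RI_0^2}{4\Sigma}\ge c\,\frac{nI_0^2}{L\Sigma}. \tag{B1}
$$

### 3. Currents

The ground-state energy of a ring is $E(\Phi)=-\frac12\sum_k\sqrt{m^2+J^2\cos^2k}$. We use the representation
$$
|\epsilon|=\frac1\pi\int_0^\infty\ln(1+\epsilon^2/u^2)\,du .
$$
Define $\kappa(u)$ by $J\sinh\kappa=\sqrt{u^2+m^2}$. Then
$$
u^2+m^2+J^2\cos^2k=\tfrac12J^2(\cosh2\kappa+\cos2k).
$$
The angle $2k$ runs twice through $\ell/2$ equally spaced values, and $\ell/2$ is even. Factorization over the roots of unity gives
$$
\prod_k2(\cosh2\kappa+\cos2k)=\big[2(\cosh\ell\kappa-\cos\Phi)\big]^2.
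$$
Therefore
$$
E'(\Phi)=-\frac1\pi\int_0^\infty\frac{\sin\Phi}{\cosh\ell\kappa(u)-\cos\Phi}\,du .
$$
The Hellmann–Feynman theorem gives $I=\ell\,|E'(\pm\pi/2)|$. Moreover,
$$
\kappa(u)\le\operatorname{arsinh}(m/J)+u/J\le\ln(1+2m/J)+u/J .
$$
In cases (a) and (b) we thus have
$$
I\ge\frac\ell\pi\int_0^\infty e^{-\ell\kappa(u)}\,du\ge\frac J\pi\Big(1+\frac{2m}J\Big)^{-8L}. \tag{B2}
$$

In case (c), we choose the eigenstate in which the $\ell/2$ momenta in $(0,\pi)$ are occupied. At least $\ell/3-1\ge\ell/6$ of them lie in $[\pi/6,5\pi/6]$. Hence
$$
I=J\sum_{0<k<\pi}\sin k\ge\frac{J\ell}{12}\ge\frac{JL}3. \tag{B3}
$$

### 4. Fluctuations

For a Slater determinant with one-particle projector $P$, Wick's theorem gives
$$
\mathrm{Var}\Big(\sum_jj\,\hat n_j\Big)=\sum_{j<j'}(j-j')^2|P_{jj'}|^2 .
$$
This is at most $\ell^2\,\mathrm{Tr}P\le\ell^3$. So we may take $\Sigma=CL^3$ in case (a).

In cases (b) and (c), $\ell/2$ consecutive momenta are occupied. At ring distance $d$, a geometric sum gives
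$$
|P_{jj'}|\le\frac1{\ell\sin(\pi d/\ell)}\le\frac1{2d}.
$$
Among the pairs at ring distance $d$, at most $\ell-d$ have $|j-j'|=d$, and at most $d$ have $|j-j'|=\ell-d$. The variance is therefore at most
$$
\sum_{d=1}^{\ell/2}\frac{(\ell-d)d^2+d(\ell-d)^2}{4d^2}\le\frac{\ell^2}4(1+\ln\ell).
$$
So we may take $\Sigma=CL^2\ln L$ in these cases.

Inserting these values and Eqs. (B2) and (B3) into Eq. (B1) proves all three bounds. ∎

## Appendix C: Sampling complexity under local depolarization noise (Proof of Theorem 3)

Let $\mathcal N$ be the noise channel in the Heisenberg picture. It does not enlarge supports, and it factorizes on products of operators with disjoint supports. For $A$ supported on a set $S$, the probability of any error in $S$ is at most $p|S|$. Hence
$$
\|\mathcal N(A)-A\|\le2p|S|\,\|A\|. \tag{C1}
$$

### 1. Upper bound

We decompose the variance as
$$
\mathrm{Var}_{\rho_p}(R_b)=\mathrm{Var}_\psi(\mathcal N(R_b))+\big\langle\mathcal N(R_b^2)-\mathcal N(R_b)^2\big\rangle_\psi .
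$$
By Eq. (A4), $R_b$ has $|\Gamma|$ terms, each of norm at most $3Kr$ and supported on at most $Cr^D$ sites.

Only pairs of overlapping terms contribute to the second summand. There are at most $C|\Gamma|r^D$ such pairs. By Eq. (C1), each contributes at most $Cp\,r^D(Kr)^2$.

For the first summand, apply Lemma 1 to $\mathcal N(R_b)-R_b$, with $\varrho=r+2$ and $a=CpKr^{D+1}$. Together these estimates give
$$
\sigma_{\rho_p}(R_b)\le\sigma_\psi(R_b)+CKr^{D+1}\sqrt{|\Gamma|}\,\Big(\sqrt p+p\,r^D\sqrt{K/\Delta}\Big).
$$
By Eq. (8),
$$
\sqrt{\mathcal V_{\rho_p}(\mathcal B_{L,r})}\le\sigma_{\rho_p}(H)+\sum_b\sigma_{\rho_p}(R_b).
$$
Inserting Eq. (A7) and $|\Gamma|\le Cnr/L$ proves Eq. (14).

### 2. Cost of the eigenbasis measurement

Let $\xi_x\in\{0,1\}$ indicate whether site $x$ is depolarized, and let $\mathcal E(\xi)$ be the mean energy for a given pattern $\xi$. Define
$$
\delta_x(p)=\mathbb E[\mathcal E\mid\xi_x=1]-\mathbb E[\mathcal E\mid\xi_x=0].
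$$
The variables $(\xi_x-p)/\sqrt{p(1-p)}$ are orthonormal. The law of total variance and Bessel's inequality give
$$
\mathrm{Var}_{\rho_p}(H)\ge\mathrm{Var}(\mathcal E)\ge p(1-p)\sum_x\delta_x(p)^2 .
$$

A state in which site $x$ has been depolarized has operator norm at most $1/2$. Its overlap with $\psi$ is thus at most $1/2$, which implies $\delta_x(0)\ge\Delta/2$.

Noise on the other sites affects $\delta_x$ only through the $2^D$ interactions that contain $x$. By Eq. (C1),
$$
|\delta_x(p)-\delta_x(0)|\le4^{D+1}pJ\le\Delta/4 .
$$
Hence $\delta_x(p)\ge\Delta/4$, and $\mathrm{Var}_{\rho_p}(H)\ge np\Delta^2/32$.

For the stated $r$ we have $q^{-r/2}\le\sqrt p$ and $\sqrt p\,r^D\le q^{-(r-1)/2}r^D\le C'$. The last bracket in Eq. (14) is therefore at most $C'\sqrt p$. Dividing by $\sigma_{\rho_p}(H)$ and squaring gives Eq. (15). ∎

## Appendix D: The linear bound requires an additional hypothesis

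Theorem 1 of Ref. [1] is stated for all non-degenerate eigenstates. The following ground state violates it. Fix a periodic square lattice whose side is a multiple of $L\ge3$, and take
$$
H=\sum_{\langle i,j\rangle}Z_iZ_j+4\sum_iZ_i-\lambda\sum_iX_i=4\sum_{\langle i,j\rangle}\hat n_i\hat n_j-\lambda\sum_iX_i+\text{const},
$$
with $\hat n_i=(1+Z_i)/2$. For $\lambda>0$, the ground state $\psi$ is unique by the Perron–Frobenius theorem. The two Pauli groups have equal variance in any eigenstate, so
$$
\mathcal V_\psi(\mathcal B_{\rm Pauli})\le4\lambda^2n^2 .
$$

As $\lambda\to0$, degenerate perturbation theory shows that $\psi$ converges to the ground state of $-\sum_iX_i$ restricted to configurations with no two adjacent occupied sites. Single flips connect all these configurations. The limit state is therefore unique and has a positive amplitude on each of them.

The strip partitioning of Ref. [1] has the parts $\frac12[H\mp(H_{\rm cut}-H'_{\rm cut})]$, so its cost is $\mathrm{Var}_\psi(H_{\rm cut}-H'_{\rm cut})$. Here $H_{\rm cut}$ contains the bonds between columns $aL$ and $aL+1$, and $H'_{\rm cut}$ those between columns $aL-1$ and $aL$, for integer $a$.

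On the allowed configurations, $Z_iZ_j=1-2\hat n_i-2\hat n_j$ for every bond. With $\hat N_k$ the occupation of column $k$, this gives
$$
H_{\rm cut}-H'_{\rm cut}=2\sum_a\big(\hat N_{aL-1}-\hat N_{aL+1}\big).
$$
This operator equals $0$ on the empty configuration and $2$ when a single site in column $L-1$ is occupied. Its variance thus has a positive limit as $\lambda\to0$.

The relative sampling complexity therefore tends to zero, and it falls below $4L$ for small $\lambda$. The gap closes in the same limit, which is consistent with Theorem 1.
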